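\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmI}{Theorem I}
\newtheorem*{thmII}{Theorem II}
\newtheorem*{thmIII}{Theorem III}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\TT}{\mathbb T}
\newcommand{\II}{\mathfrak I}
\newcommand{\OO}{\mathrm O}
\newcommand{\UU}{\mathrm U}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Symp}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}
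\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ela}{\mathbb E\mathrm{la}}

\begin{document}

\title{The number of symmetry classes of tensors in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The symmetry classes of tensor spaces are known in dimensions two and three, where the closed subgroups of the orthogonal group form a short list. We estimate their number in arbitrary dimension $n$. For each fixed order $k\ge3$ and any index symmetries there are $n^{\Theta(n)}$ classes; this covers elasticity tensors. When $k\to\infty$ and $k=n^{o(1)}$, the logarithm of the number of classes is asymptotic to $\frac{k\log k}{2\log\log k}\,n\log n$. The upper bound is not specific to tensors: a nontrivial representation $W$ of a compact simple Lie group of rank $r\to\infty$ has at most $(\dim W)^{(1+o(1))\,r\log r/\log\log r}$ symmetry classes, and this exponent is asymptotically best possible. We also show that nonsingular complex forms of fixed degree at least three in $n$ variables have $n^{\Theta(n)}$ automorphism groups, up to conjugacy.
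\end{abstract}

\maketitle

\section{Introduction}

\subsection{Physical motivation}

A linear constitutive law is given by a tensor, and its kinds of anisotropy are the conjugacy classes of the symmetry groups that this tensor can have. The number of these \emph{symmetry classes} tells us how many cases a complete treatment of the law must cover.

The question is not confined to physical space. In Landau theory and in scalar field theory, the quartic potential of an order parameter with $n$ components is a fourth-order tensor on $\RR^n$, and models are sorted by its symmetry group in $\OO(n)$ \cite{TMTB,RS}. More generally, every representation of a compact Lie group has finitely many symmetry classes \cite{Mos,Bre}. This paper determines how large that finite number is.

\subsubsection*{Known counts of symmetry classes}

Some of the exact results are recalled below.
\begin{center}
\medskip
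\begin{tabular}{|c|c|c|c|}
\hline
Dimension&Space&Result&Source\\ \hline\hline
2&elasticity tensors&4 classes&\cite{HZ}\\ \hline
3&elasticity tensors&8 classes&\cite{FV}\\ \hline
3&harmonic tensors&list for each order&\cite{IG}\\ \hline
3&tensors of even order $k\ge6$&$2k+2$ or $2k+5$ classes&\cite{OA}\\ \hline
3&any representation of $\OO(3)$&algorithm&\cite{Oli}\\ \hline
\end{tabular}
\medskip
\end{center}
Our starting point is the theorem of Olive and Auffray \cite{OA}. They replaced the study of one tensor space at a time by a rule valid for all even orders, and found that index symmetries have very little effect on the answer. In dimension four, the quartic potentials attached to irreducible order parameters are studied in \cite{TMTB}. To our knowledge, the growth of the number of classes with the dimension has not been determined for any order $k\ge3$.

\subsubsection*{The limitations of the classification approach}

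The methods of \cite{IG,FV,OA,Oli} start from the list of closed subgroups and decide which of them occur. In high dimension they meet two obstacles.
\begin{enumerate}
\item There is no comparably short list of the closed subgroups of $\OO(n)$.
\item Subgroups are far more numerous than symmetry groups. The diagonal sign matrices alone contain $2^{n^2/4-O(n\log n)}$ pairwise non-conjugate subgroups.
\end{enumerate}
We therefore place each closed subgroup inside one of a small number of explicit groups, called \emph{envelopes}, and count the symmetry groups in each envelope directly. The passage through solvable subgroups follows Pyber's enumeration of permutation groups \cite{Pyb}; see \cite{RT} for the sharp form of that enumeration. The main new step is a bound on a group of cocycles by the sizes of orbits of weights (Lemma~\ref{lem:cocycle}). It is precise enough to match a construction in which different primes carry independent information (Proposition~\ref{prop:primes}).

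\subsection{Organization of the paper}

Section~\ref{s:main} states \textbf{Theorems I, II} and \textbf{III} and gives applications. Section~\ref{s:frame} contains two general facts about fixed-point spaces. Envelopes are defined in Section~\ref{s:env}, and the counting tools are developed in Section~\ref{s:torus}. Section~\ref{s:harm} gives the lower bounds, and Section~\ref{s:proofs} completes the proofs. The envelopes are constructed in the appendix. The upper bounds use published consequences of the classification of finite simple groups.

\section{Main results}\label{s:main}

\subsection{Tensor spaces and representations}

Representations are finite-dimensional, real or complex. The set of symmetry classes of a representation $W$ is written $\II(W)$. The letter $C$ denotes a positive absolute constant, which may change from one occurrence to the next.

Let $\HH^k\subset\mathbb S^k\subset\mathbb G^k=\otimes^k\RR^n$ be the spaces of harmonic, completely symmetric and arbitrary tensors of order $k$. A \emph{tensor space} of order $k$ is an $\OO(n)$-stable space $\TT$ with
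\[
\HH^k\subset\TT\subset\mathbb G^k .
\]
Every space defined by invariance under a group of index permutations is of this kind. Its symmetry classes are taken with respect to $\OO(n)$.

A \emph{classical group} is one of the compact groups $\UU(n)$, $\OO(n)$, $\Symp(n/2)$, $\Spin(n)$. Here $n\ge2$, with $n$ even in the third case and $n\ge3$ in the fourth. The rank $r$ satisfies $n/3\le r\le n$. In the first three cases let $\varphi:\UU(1)^r\to G$ be the usual parametrization of a maximal torus. For $\Spin(n)$ let $\varphi$ be the lift of $z\mapsto\varphi_{\OO(n)}(z^2)$. The \emph{order} of a representation is the largest $\ell^1$-norm of its weights, regarded through $\varphi$ as elements of $\ZZ^r$. A tensor space of order $k$ has order $k$ in this sense too.

\subsection{The number of symmetry classes}

Let $p_1<p_2<\cdots$ be the primes, and put
\[
\omega_k=\max\{s\ge0\mid p_1p_2\cdots p_s\le k\}.
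\]
By the prime number theorem, $\omega_k\sim\log k/\log\log k$.

\begin{thmI}
Let $G$ be a classical group of rank $r$, let $W$ be a representation of order at most $k$, where $k\ge1$, and put $D=\max(\dim W,n,k)$. Then
\[
\#\II(W)\le D^{(\omega_k+C)\,r}.
\]
The same bound, with the same $D$, holds for a direct sum of any number of copies of $W$.
\end{thmI}

For tensor spaces the factor $\omega_k$ is really present.

\begin{thmII}
Let $\TT$ be a tensor space of order $k\ge3$ on $\RR^n$, and let $n\to\infty$.
\begin{enumerate}[\upshape(a)]
\item If $k$ is fixed, then
\[
(k-2-o(1))\,n\log n\le\log\#\II(\TT)\le\Bigl(\frac{\omega_k}2+C\Bigr)k\,n\log n .
\]
\item If $k\to\infty$ and $k=n^{o(1)}$, then
\[
\log\#\II(\TT)\sim\frac{k\log k}{2\log\log k}\;n\log n .
\]
\item If $k\to\infty$, if $k\le n^{1-\varepsilon}$ for a fixed $\varepsilon>0$, and if $\TT\subset\mathbb S^k$, then
\[
\log\#\II(\TT)\sim\frac{k\log k}{2\log\log k}\;n\log\frac nk .
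\]
\end{enumerate}
\end{thmII}

For simple groups the order can be removed from the bound. Let $\beta(r)$ be the supremum of $\log\#\II(W)/\log\dim W$ over all nontrivial representations $W$ of compact connected simple Lie groups of rank $r$. Thus $\beta(r)$ is the best exponent in the inequality $\#\II(W)\le(\dim W)^{\beta(r)}$.

\begin{thmIII}
As $r\to\infty$,
\[
\beta(r)\sim\frac{r\log r}{\log\log r}.
\]
\end{thmIII}

\begin{rem}
In dimension three, a tensor space of even order defined by index symmetries has the same classes as $\mathbb S^k$ or as $\mathbb G^k$ \cite{OA}. This fails for the space $\Ela$ of elasticity tensors on $\RR^4$. Under $\UU(2)$ the strains split into irreducible subspaces of dimensions $1$, $3$ and $6$, so an invariant energy is a combination of the three squared norms. It is then also invariant under complex conjugation. Hence $[\UU(2)]\notin\II(\Ela)$, although $\UU(2)$ is the symmetry group of $J\otimes\mathrm{Id}\in\mathbb G^4$, where $J$ is the complex structure. On the other hand, a generic energy of this form is anisotropic and has a symmetry group which is transitive on the sphere. No quartic form has this property. Theorem~II(b) shows that independence of the index symmetries survives asymptotically.
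\end{rem}

\subsection{Elasticity and nonsingular forms}

Theorem~II(a) applies to the stiffness tensors of classical, first strain-gradient and second strain-gradient elasticity, which have orders $4$, $6$ and $8$.

\begin{cor}
In dimension $n$, these three tensor spaces have at least $n^{(2-o(1))n}$, $n^{(4-o(1))n}$ and $n^{(6-o(1))n}$ symmetry classes respectively, and at most $n^{Cn}$.
\end{cor}

The unitary case of Theorem~I has a consequence for smooth projective hypersurfaces.

\begin{cor}\label{cor:forms}
Fix $k\ge3$. The number of conjugacy classes of subgroups of $\GL_n(\CC)$ which are stabilizers of nonsingular forms of degree $k$ lies between $n^{(k-2-o(1))n}$ and $n^{(\omega_k+C)kn}$.
\end{cor}

\section{Mathematical framework}\label{s:frame}

In this section $G$ is any compact Lie group. Complexifying a real representation can only add symmetry classes. For upper bounds we may therefore assume that $\rho:G\to\UU(W)$ is a complex unitary representation. We fix $D\ge\max(\dim W,2)$.

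\subsection{Isotropy groups and fixed-point spaces}

For $Y\subset W$ let $\Sigma_Y$ be the group of elements fixing every vector of $Y$. For $X\subset G$ let $W^X$ be the space of vectors fixed by every element of $X$. We call the groups $\Sigma_Y$ \emph{saturated}, and the spaces $W^X$ \emph{fixed-point spaces}. The maps $H\mapsto W^H$ and $Y\mapsto\Sigma_Y$ are inverse bijections between saturated subgroups and fixed-point spaces.

Every symmetry group in $W\oplus\dots\oplus W$ is saturated. If $H$ is saturated in $G$ and $R$ is a closed subgroup, then $H\cap R$ is saturated in $R$.

The first lemma is an elementary relative of the Alon--Roichman theorem \cite{AR}.

\begin{lem}\label{lem:few}
Every closed subgroup $H$ has a subset $X$ with $|X|\le1+\log_2D$ and $W^X=W^H$.
\end{lem}

\begin{proof}
Let $Y$ be a subspace of $(W^H)^\perp$ and let $P$ be the orthogonal projection onto $Y$. The Haar average of $\tr(P\rho(h))$ over $H$ is zero. Using an orthonormal basis of $Y$ which begins with a basis of $Y\cap W^h$, we find
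\[
\operatorname{Re}\tr(P\rho(h))\ge2\dim(Y\cap W^h)-\dim Y .
\]
So some $h\in H$ satisfies $\dim(Y\cap W^h)\le\frac12\dim Y$. Start with $Y=(W^H)^\perp$ and iterate.
\end{proof}

\subsection{Rigidity of isotropy classes}

\begin{lem}\label{lem:rigid}
Let $Y_1$ be a fixed-point space. If $Y$ is a fixed-point space of the same dimension and is close enough to $Y_1$, then $\Sigma_Y$ is conjugate to $\Sigma_{Y_1}$.
\end{lem}

\begin{proof}
A basis of $Y_1$ is a vector of $W\oplus\dots\oplus W$ with symmetry group $\Sigma_{Y_1}$. Its orthogonal projection to $Y$ is a nearby vector with symmetry group $\Sigma_Y$. By the slice theorem \cite[Chapter~II, \S5]{Bre}, $g\Sigma_Yg^{-1}\subset\Sigma_{Y_1}$ for some $g\in G$. Taking fixed vectors gives $gY\supset Y_1$. The dimensions agree, so $gY=Y_1$.
\end{proof}

\section{Envelopes}\label{s:env}

Let $G$ be a classical group. The identity component of a group $M$ is written $M^0$.

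\begin{defn}
A closed subgroup $M\subset G$ is an \emph{envelope}, with constant $C_0$, if:
\begin{enumerate}
\item[(E1)] $M/M^0$ has a normal subgroup of order at most $C_0^n$ whose quotient embeds in the symmetric group $\Sym(4n)$;
\item[(E2)] the connected centre of $M^0$ is the image of a homomorphism $\psi:\UU(1)^e\to G$, with $e\le r$, which is conjugate to $\varphi\circ\iota$, where each coordinate of $\iota(z)$ is $1$ or some $z_j^{\pm1}$.
\end{enumerate}
We say that $M$ \emph{envelops} a subgroup $H$ if $[M^0,M^0]\subset H\subset M$.
\end{defn}

By (E2), in a representation of order at most $k$ the weights of $\psi$ have $\ell^1$-norm at most $k$. The following result is proved in Appendix~\ref{s:app}.

\begin{thm}\label{thm:env}
There is a family of at most $n^{Cn}$ envelopes, with an absolute constant $C_0$, such that every closed subgroup of $G$ has a conjugate enveloped by one of them.
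\end{thm}

We use the following results on finite groups.
\begin{itemize}
\item Every finite group is generated by a solvable subgroup and one further element \cite{AG}.
\item A solvable subgroup of $\Sym(m)$ has order at most $24^{(m-1)/3}$ \cite{Dix}.
\item $\Sym(m)$ has at most $2^{17m}$ conjugacy classes of maximal solvable subgroups \cite{Pyb}.
\end{itemize}

\begin{cor}\label{cor:solv}
Let $M$ belong to the family of Theorem~\ref{thm:env}. Then $|M/M^0|\le n^{Cn}$. The solvable subgroups of $M/M^0$ have order at most $C^n$, and at most $n^{Cn}C^{nt}$ of them can be generated by $t$ elements.
\end{cor}

\begin{proof}
The first claim follows from (E1). The preimages in $M/M^0$ of the maximal solvable subgroups of $\Sym(4n)$ number at most $2^{68n}(4n)!$, and each has order at most $C^n$. Every solvable subgroup lies in one of them.
\end{proof}

\section{Isotropy classes in finite extensions of a torus}\label{s:torus}

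The quotient of an envelope $M$ by $[M^0,M^0]$ is a finite extension of a torus. We count its saturated subgroups in three steps: the intersection with the torus, a solvable group of components, and one further element.

\subsection{Lattices of weights}

Part (a) below is a form of a sparsity bound of Aliev, Averkov, De Loera and Oertel \cite{AADO}. We include the proof.

\begin{lem}\label{lem:lattice}
Let $X\subset\ZZ^e$ consist of vectors of $\ell^1$-norm at most $k$.
\begin{enumerate}[\upshape(a)]
\item The group $\langle X\rangle$ is generated by at most $e(\omega_k+2)$ elements of $X$.
\item There are at most $(2ek+1)^{2e^2}$ possibilities for $\langle X\rangle$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume $e\ge1$. Let $X_0$ be a maximal linearly independent subset of $X$, and put $B=\langle X\rangle/\langle X_0\rangle$. This group lies in the torsion subgroup of $\ZZ^e/\langle X_0\rangle$, whose order is the greatest common divisor of the maximal minors of $X_0$. Hadamard's inequality gives $|B|\le k^e$.

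The numbers $d_p=\dim_{\mathbb F_p}B/pB$ therefore satisfy
\[
d_p\le e,\qquad\prod_pp^{d_p}\le k^e<(p_1\cdots p_{\omega_k+1})^e ,
\]
so $\sum_pd_p<e(\omega_k+1)$. For each $p$ choose $d_p$ elements of $X$ which generate $B/pB$. Together they generate $B$, and with $X_0$ they generate $\langle X\rangle$. This proves (a).

For (b), choose $e$ generators of $B$, with representatives in the parallelepiped spanned by $X_0$. Then $\langle X\rangle$ is generated by $2e$ vectors of norm at most $ek$.
\end{proof}

\subsection{Solvable groups of components}

Let a finite group $F$ act on a torus $T$. A cocycle is a map $c:F\to T$ with $c(gh)=c(g)\,g(c(h))$. The coboundaries are the maps $g\mapsto\tau\,g(\tau)^{-1}$ with $\tau\in T$.

\begin{lem}\label{lem:cocycle}
Suppose that $F$ is solvable.
\begin{enumerate}[\upshape(a)]
\item $|H^1(F,T)|\le|F|^{\dim T}$.
\item Let $\mu_1,\dots,\mu_s$ generate the character group of $T$. The cocycles $c$ such that
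\begin{equation}\label{eq:local}
\mu_a(c(g))=1\quad\text{whenever}\quad g\mu_a=\mu_a
\end{equation}
represent at most $\prod_{a=1}^s|F\mu_a|$ cohomology classes.
\end{enumerate}
\end{lem}

\begin{proof}
Let $Z$ be the compact group of all cocycles in case (a), and of those satisfying \eqref{eq:local} in case (b). In both cases $Z$ contains the group $B$ of coboundaries. Take a composition series $1=F_0\lhd F_1\lhd\dots\lhd F_l=F$, and let $Z_j$ consist of the elements of $Z$ which are trivial on $F_j$. Then
\[
|Z/B|=\prod_{j=1}^l\,[Z_{j-1}B:Z_jB].
\]

Fix $j$. Put $N=F_{j-1}$, let $p$ be the prime $[F_j:N]$, and choose $g\in F_j\setminus N$. A cocycle $c\in Z_{j-1}$ is constant on the left cosets of $N$. Its restriction to $F_j$ comes from a cocycle of the cyclic group $F_j/N$ with values in $T^N$. This has two consequences. First, $c\mapsto c(g)$ embeds $E=Z_{j-1}/Z_j$ as a closed subgroup of $T$. Second, $c^p$ agrees with a coboundary on $F_j$, because $p$ annihilates $H^1(F_j/N,T^N)$. Hence $Z_{j-1}B/Z_jB$ is a quotient of $E/E^p$.

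The character group of a closed subgroup $E\subset\UU(1)^d$ is generated by $d$ elements, so $|E/E^p|\le p^d$. Taking $d=\dim T$ proves (a).

For (b), let $I_j=\{a\mid F_j\mu_a\ne N\mu_a\}$. If $a\notin I_j$, there is $h\in N$ such that $gh$ fixes $\mu_a$. Then $\mu_a(c(g))=\mu_a(c(gh))=1$ for all $c\in Z_{j-1}$. The characters $\mu_a$ separate the points of $T$, so those with $a\in I_j$ embed $E$ in $\UU(1)^{I_j}$. If $a\in I_j$, then $|F_j\mu_a|=p\,|N\mu_a|$, because $N$ is normal of index $p$. Therefore
\[
[Z_{j-1}B:Z_jB]\le p^{|I_j|}=\prod_{a=1}^s\frac{|F_j\mu_a|}{|F_{j-1}\mu_a|}.
\]
The product over $j$ telescopes.
\end{proof}

\begin{prop}\label{prop:supp}
Let $R$ be a compact Lie group such that $T=R^0$ is a torus and $F=R/T$ is solvable. Let $W$ be a representation of dimension at most $D$, and let $s\ge1$. Suppose that every set of weights of $T$ in $W$ has a subset of size at most $s$ generating the same group. Consider the saturated subgroups $K\subset R$ with $KT=R$.
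\begin{enumerate}[\upshape(a)]
\item Those with a given intersection $K\cap T$ form at most $|F|^{\dim T}$ classes under conjugation by $T$.
\item Altogether they form at most $D^s+1$ such classes.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Fix such a group $K$. The group $A=K\cap T$ is normal in $R$, and we identify $F$ with $K/A\subset R/A$. Any subgroup $K'$ with $K'T=R$ and $K'\cap T=A$ is given by
\begin{equation}\label{eq:graph}
K'/A=\{c(g)g\mid g\in F\}
\end{equation}
for a cocycle $c:F\to T/A$. Cohomologous cocycles give $T$-conjugate groups, so Lemma~\ref{lem:cocycle}(a) applies.

(b) Write $W=\bigoplus_iW_i$ with each $W_i$ irreducible under $R$. The weights of $T$ in $W_i$ form one $F$-orbit $\Omega_i$. Suppose that $K$ fixes a nonzero vector $w\in W_i$, with weight components $w_\mu$. Then $gw_\mu=w_{g\mu}$ for $g\in K$. So the $w_\mu$, $\mu\in\Omega_i$, are all nonzero, and their span is stable under $KT=R$. Consequently:
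\begin{equation}\label{eq:lines}
\begin{gathered}
\text{if }W_i^K\ne0,\text{ then }\dim W_i=|\Omega_i|,\text{ and every element of $K$}\\
\text{which fixes }\mu\in\Omega_i\text{ acts trivially on the $\mu$-weight line of }W_i .
\end{gathered}
\end{equation}

If $W^K=0$, then $K=R$. Otherwise let $X$ be the union of the $\Omega_i$ with $W_i^K\ne0$. Since $K$ is saturated, $A=K\cap T$ is the common kernel of $X$. Choose $\mu_1,\dots,\mu_s\in X$ generating $\langle X\rangle$, with repetitions allowed. Choose indices $i_a$ with $\mu_a\in\Omega_{i_a}$ and $W_{i_a}^K\ne0$, and call $(i_1,\dots,i_s)$ the \emph{label} of $K$.

The label determines $A$, which is the common kernel of $\Omega_{i_1}\cup\dots\cup\Omega_{i_s}$. Thus every $K'$ with the same label as $K$ has the form \eqref{eq:graph}. If $g\in F$ fixes $\mu_a$, then by \eqref{eq:lines} both $g$ and $c(g)g$ act trivially on the $\mu_a$-weight line of $W_{i_a}$. Hence $c$ satisfies \eqref{eq:local}. The $\mu_a$ generate the character group of $T/A$. By Lemma~\ref{lem:cocycle}(b), at most $\prod_a\dim W_{i_a}$ classes occur with this label. Summing over the labels gives at most $(\sum_i\dim W_i)^s\le D^s$.
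\end{proof}

\subsection{Adding one element}

We use Milnor's bound \cite{Mil}: a subset of $\RR^m$ defined by polynomial equations of degree at most $\delta$ has at most $(2\delta)^m$ connected components.

\begin{prop}\label{prop:one}
Let $M$ be a compact Lie group whose identity component is the image of a homomorphism $\psi:\UU(1)^e\to M$. Let $W$ be a representation in which the weights of $\psi$ have $\ell^1$-norm at most $k$, and let $D\ge\max(\dim W,k,2)$. Fix a closed subgroup $K$. As $h$ runs through $M$, the groups $\Sigma_{W^K\cap W^h}$ fall into at most $|M/M^0|\,D^{C(e+1)}$ conjugacy classes.
\end{prop}

\begin{proof}
Treat one component at a time, writing $h=\psi(z)h_0$ with $z\in\UU(1)^e\subset\RR^{2e}$. Let $P$ be the orthogonal projection onto $W^K$. The fixed-point space $W^K\cap W^h$ is the kernel of the positive semidefinite operator
\[
B(z)=(1-\rho(h))^*(1-\rho(h))+1-P .
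\]
Since $z_i^{-1}=\bar z_i$, the entries of $B(z)$ are polynomials of degree at most $2k$ on $\RR^{2e}$. Let $b_j(z)$ be the $j$-th elementary symmetric function of its eigenvalues. The rank of $B(z)$ is $j$ exactly when $b_j(z)\ne0$ and $b_{j+1}(z)=0$. The set of such $z$ is the projection of
\[
\{(z,u)\in\RR^{2e+1}\mid |z_1|^2=\dots=|z_e|^2=1,\ b_{j+1}(z)=0,\ u\,b_j(z)=1\}.
\]
These equations have degree at most $3D^2$, so there are at most $(6D^2)^{2e+1}$ components. On each of them $\ker B(z)$ varies continuously. By Lemma~\ref{lem:rigid}, the conjugacy class of $\Sigma_{\ker B(z)}$ is constant there. Finally, the rank takes at most $D+1$ values.
\end{proof}

\section{Isotropy classes of harmonic tensors}\label{s:harm}

Every tensor space of order $k$ contains $\HH^k$, so it suffices to prove the lower bounds for that space. We identify it with the space of harmonic forms of degree $k$. To a form $f$ we attach the quadratic form
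\[
q_f(v)=\pi^{-n/2}\int_{\RR^n}(\partial_vf)^2\,e^{-|x|^2}\,dx ,
\]
which is invariant under $\Sigma_f$.

\begin{lem}\label{lem:frame}
Suppose that $\RR^n=\bigoplus_iP_i$, where the $P_i$ are irreducible and pairwise non-isomorphic under a subgroup $A\subset\Sigma_f$. Then $q_f(v)=\sum_ia_i|v_i|^2$, where $v_i$ is the component of $v$ in $P_i$. If the $a_i$ are distinct, the $P_i$ are exactly the irreducible $\Sigma_f$-stable subspaces.
\end{lem}

\begin{proof}
Every $A$-stable subspace is a sum of some of the $P_i$. This applies to the eigenspaces of $q_f$, which gives the first claim. If the $a_i$ are distinct, each $P_i$ is an eigenspace and hence is $\Sigma_f$-stable. Every $\Sigma_f$-stable subspace is $A$-stable, and the second claim follows.
\end{proof}

In particular, if two forms satisfy all these hypotheses with the same $P_i$, any element of $\OO(n)$ conjugating their symmetry groups permutes the $P_i$. Below, $x^E$ stands for $\prod_{j\in E}x_j$.

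\subsection{Groups of sign changes}

\begin{prop}\label{prop:signs}
For fixed $k\ge3$, we have $\log\#\II(\HH^k)\ge(k-2-o(1))\,n\log n$.
\end{prop}

\begin{proof}
Let $n$ be large and put $c=\lfloor n/\log n\rfloor$. Choose distinct $(k-1)$-element subsets $E_{c+1},\dots,E_n$ of $\{1,\dots,c\}$, the first $c$ of them being the cyclic intervals of length $k-1$. The form
\begin{equation}\label{eq:f}
f=\sum_{i>c}b_i\,x_i\,x^{E_i},\qquad b_i>0,
\end{equation}
is harmonic, because its monomials are squarefree. The diagonal matrices in $\Sigma_f$ form the group
\[
A=\{\tau\in\{\pm1\}^n\mid\tau_i\tau^{E_i}=1\text{ for all }i>c\}.
\]
Its first $c$ coordinates are free. So $A$ determines the sets $E_i$, and its $n$ coordinate characters are distinct.

Apply Lemma~\ref{lem:frame} to the coordinate lines. Up to a common factor, $a_j$ is the sum of the $b_i^2$ over the monomials containing $x_j$. Because of the cyclic intervals, different variables occur in different sets of monomials. Hence the $a_j$ are distinct for generic $b_i$.

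For such coefficients a conjugating element is a signed permutation matrix. Each symmetry class therefore arises from at most $n!$ groups $A$, and
\[
\#\II(\HH^k)\ge\frac1{n!}\left(\binom c{k-1}-n\right)^{n-2c}=n^{(k-2-o(1))n}.\qedhere
\]
\end{proof}

\subsection{Groups involving many primes}

In \eqref{eq:f} each variable $x_i$ with $i>c$ records one set $E_i$. By the Chinese remainder theorem, a complex variable can record one set for each of about $\omega_k$ primes.

\begin{prop}\label{prop:primes}
Fix $\varepsilon>0$. As $n\to\infty$, uniformly for $k\le n^{1-\varepsilon}$ with $\omega_k\ge5$,
\[
\log\#\II(\HH^k)\ge(1-o(1))\,\frac{\omega_k-4}2\;k\,n\log\frac nk .
\]
\end{prop}

\begin{proof}
Write $\omega=\omega_k$ and $r=\lfloor n/2\rfloor$, and put
\[
\mathcal P=\{p_2,\dots,p_{\omega-1}\},\qquad d=\prod_{p\in\mathcal P}p\le\frac k\omega,\qquad c=\Bigl\lfloor\frac r{\omega\log n}\Bigr\rfloor .
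\]
For large $n$ we have $c\ge k$, and $\log(c/k)\sim\log(n/k)$. Identify $\RR^n$ with $\CC^r$, plus a real line if $n$ is odd. Divide the indices of the complex coordinates into a single index $0$, sets $J_p$ of size $c$ for $p\in\mathcal P$, and a remaining set $I$. Then $|I|\sim n/2$.

For $i\in I$ and $p\in\mathcal P$, choose $E(i,p)\subset J_p$ of size $k-d$, so that the tuples $(E(i,p))_p$ are different for different $i$. Consider the following monomials of degree $k$:
\begin{equation}\label{eq:monomials}
z_0^k,\qquad z_j^p\,z_0^{k-p}\quad(p\in\mathcal P,\ j\in J_p),\qquad z_i^{d/p}\,z^{E(i,p)}\,z_0^{d-d/p}\quad(i\in I,\ p\in\mathcal P).
\end{equation}
Let $f=\operatorname{Re}\sum_\mu b_\mu z^\mu$, summed over these monomials, with all $b_\mu>0$. This form is harmonic, being the real part of a holomorphic polynomial. The group $A=\Sigma_f\cap\UU(1)^r$ consists of the $\tau$ which fix each monomial in \eqref{eq:monomials}.

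Consider the elements of $A$ with $\tau_0=1$. For $j\in J_p$, the coordinate $\tau_j$ must be a $p$-th root of unity. For any choice of these roots, the remaining equations $\tau_i^{d/p}\tau^{E(i,p)}=1$ have the solution
\[
\tau_i=\prod_{p\in\mathcal P}\bigl(\tau^{E(i,p)}\bigr)^{-m_p},\qquad m_p\,\frac dp\equiv1\pmod p .
\]
It is unique, because the integers $d/p$ have no common factor. Hence $A$ determines all the sets $E(i,p)$, and the $r$ coordinate characters of $A$ are distinct. Moreover $A$ contains a scalar of order $k\ge3$. So no coordinate character is real, or is the inverse of another. The coordinate planes, and the extra line if there is one, are thus irreducible and pairwise non-isomorphic under $A$.

Monomials in $z$ are orthogonal for the Gaussian measure. The coefficient of $q_f$ on the $l$-th plane is therefore
\[
a_l=\frac12\sum_\mu\mu_l\,\mu!\;b_\mu^2 ,
\]
and the coefficient on the extra line is $0$. The functions $\mu\mapsto\mu_l$ on the list \eqref{eq:monomials} are nonzero and pairwise different. For generic $b_\mu$ all the coefficients are distinct, and Lemma~\ref{lem:frame} applies.

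An element conjugating two of the groups $\Sigma_f$ therefore permutes the coordinate planes. It acts on $\UU(1)^r$ by permuting and inverting coordinates. So each symmetry class arises from at most $2^rr!\le n^{n/2}$ groups $A$. The number of possible tuples $(E(i,p))_p$ is
\[
N=\binom c{k-d}^{\omega-2}\ge\Bigl(\frac ck\Bigr)^{(\omega-2)(k-d)}\ge\Bigl(\frac ck\Bigr)^{(\omega-3)k},
\]
and $\#\II(\HH^k)\ge(N-n)^{|I|}\,n^{-n/2}$. Take logarithms and use $\log n\le k\log(n/k)$.
\end{proof}

\section{Isotropy classes of general representations}\label{s:proofs}

\subsection{Classical groups}

We prove Theorem~I together with a second bound, which is better when the order is very large. Under the same hypotheses,
\begin{equation}\label{eq:second}
\#\II(W)\le(nk)^{Cn^2}D^{Cr}.
\end{equation}

\begin{proof}[Proof of Theorem I and of \eqref{eq:second}]
We count conjugacy classes of saturated subgroups. The family in Theorem~\ref{thm:env} has at most $n^{Cn}\le D^{Cr}$ members. So it suffices to count the saturated subgroups $H$ enveloped by a given member $M$.

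Put $L=[M^0,M^0]$. Since $W^H\subset W^L$, the group $H/L$ is saturated in $M/L$ for the representation $W^L$. Replace $(M,H,W)$ by $(M/L,H/L,W^L)$. This does not change $M/M^0$. Now $T=M^0$ is a torus, and by (E2) it is a quotient of $\UU(1)^e$ with $e\le r$. Its weights in $W$ are vectors of $\ZZ^e$ of norm at most $k$.

By \cite{AG}, $HT/T$ is generated by a solvable subgroup $S$ and one further element. Let $H_S$ be the preimage of $S$ in $H$, and let $h\in H$ lift that element. Then $H=\langle H_S,h\rangle$. By Lemma~\ref{lem:few} there is $X\subset H_S$ with $|X|\le1+\log_2D$ and $W^X=W^{H_S}$. Put
\[
R=\langle T,X\rangle,\qquad K=H\cap R .
\]
Then $R/T\subset S$ is solvable, $K$ is saturated in $R$, and $KT=R$. Since $X\subset K\subset H_S$, we have $W^K=W^{H_S}$. Hence
\[
H=\Sigma_{W^K\cap W^h}.
\]
We count the choices in turn.
\begin{enumerate}
\item By Corollary~\ref{cor:solv}, there are at most $n^{Cn}C^{n(1+\log_2D)}\le D^{Cr}$ possibilities for $R$.
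\item By Lemma~\ref{lem:lattice}(a) and Proposition~\ref{prop:supp}(b), after conjugating $H$ by an element of $T$ there are at most $D^{(\omega_k+2)r}+1$ possibilities for $K$.
\item By Proposition~\ref{prop:one} and Corollary~\ref{cor:solv}, each $K$ gives at most $D^{Cr}$ classes of groups $H$.
\end{enumerate}
The product is at most $D^{(\omega_k+C)r}$, which proves Theorem~I.

For \eqref{eq:second}, only the second step changes. By Lemma~\ref{lem:lattice}(b) there are at most $(2rk+1)^{2r^2}$ possibilities for $K\cap T$. By Proposition~\ref{prop:supp}(a) and Corollary~\ref{cor:solv}, each gives at most $C^{nr}$ classes of groups $K$.
\end{proof}

\subsection{Tensor spaces}

\begin{proof}[Proof of Theorem II]
Apply Theorem~I to $\OO(n)$, for which $r\le n/2$. In (a) and (b) we have $D\le n^k$. In (c),
\begin{equation}\label{eq:dim}
\log D\le\log\binom{n+k-1}k=(1+o(1))\,k\log\frac nk .
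\end{equation}
This gives the upper bounds. Since $\II(\HH^k)\subset\II(\TT)$, the lower bounds follow from Propositions~\ref{prop:signs} and~\ref{prop:primes}. In (b) we also use $\log(n/k)\sim\log n$.
\end{proof}

\subsection{Simple groups}

\begin{proof}[Proof of Theorem III]
For the lower bound take $n=2r+1$, and let $k$ be the largest even integer not exceeding $n^{1-\varepsilon}$. We have $\OO(n)=\SO(n)\times\{\pm1\}$, and $-1$ acts trivially on $\HH^k$. So this space has as many classes under $\SO(n)$ as under $\OO(n)$. Theorem~II(c) and \eqref{eq:dim} give $\beta(r)\ge(1-\varepsilon-o(1))\,r\log r/\log\log r$, for every $\varepsilon\in(0,1)$.

For the upper bound, passing to the universal cover does not change the number of classes. As $r$ is large, we may assume that $G$ is $\SU(n)$, $\Symp(n/2)$ or $\Spin(n)$, and then $\dim W\ge n$. If $G=\SU(n)$, extend each irreducible summand to $\UU(n)$, normalizing its highest weight by $\lambda_{\lceil n/2\rceil}=0$. Symmetry groups in $\SU(n)$ are obtained from those in $\UU(n)$ by intersection, and the two groups induce the same conjugations. So we may replace $\SU(n)$ by $\UU(n)$.

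Let $k$ be the order of $W$. We claim that
\begin{equation}\label{eq:weyl}
\dim W\ge\Bigl(1+\frac k{4n}\Bigr)^{n/5}.
\end{equation}
By convexity, the order is attained at the highest weight $\lambda$ of some summand. We write $\lambda$ in the usual coordinates and apply Weyl's dimension formula, in which every factor is at least $1$.
\begin{itemize}
\item For $\Symp(n/2)$ and $\Spin(n)$, put $m=\lceil r/2\rceil$, so that $\lambda_1+\dots+\lambda_m\ge k/4$. For each $j$ with $m<j<r$, the roots $\epsilon_i+\epsilon_j$ with $i\le m$ contribute at least $\prod_{i\le m}(1+\lambda_i/n)\ge1+k/(4n)$.
\item For $\UU(n)$, put $m=\lceil n/2\rceil$. The root $\epsilon_i-\epsilon_j$ with $i\le m<j$ contributes at least $1+(|\lambda_i|+|\lambda_j|)/n$. One of the sums $\sum_{i\le m}|\lambda_i|$ and $\sum_{j>m}|\lambda_j|$ is at least $k/2$. So these roots contribute at least $(1+k/(2n))^{\lfloor n/2\rfloor}$.
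\end{itemize}
This proves \eqref{eq:weyl} for large $n$.

Put $\eta=1/\log\log n$. If $k\le n^{1+\eta}$, then $D\le(\dim W)^{1+\eta}$ and $\omega_k\le(1+o(1))\log r/\log\log r$. Theorem~I gives the required bound. If $k>n^{1+\eta}$, then \eqref{eq:weyl} gives $\log\dim W\ge C^{-1}\eta\,n\log k$. In particular $D=\dim W$, and by \eqref{eq:second}
\[
\log\#\II(W)\le Cn^2\log k+Cr\log\dim W\le C\,r\,(\log\log r)\log\dim W .
\]
This is smaller than the required bound.
\end{proof}

\subsection{Nonsingular forms}

\begin{proof}[Proof of Corollary~\ref{cor:forms}]
The group $\GL_n(\CC)$ acts properly, with finite stabilizers, on nonsingular forms of degree $k\ge3$. Indeed these forms are stable for $\mathrm{SL}_n(\CC)$, which acts properly on stable points \cite[Proposition~4.2 and Corollary~2.5]{MFK}, and the discriminant controls the determinant. Each stabilizer is thus conjugate to a symmetry group in $\UU(n)$, and Theorem~I gives the upper bound.

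The stabilizer $\Gamma$ of $f_0=\sum x_i^k$ preserves the zero set of the Hessian determinant. So it consists of the monomial matrices whose nonzero entries are $k$-th roots of unity. Let $N$ be the span of the monomials not of the form $x_i^{k-1}x_j$. It is a $\Gamma$-stable complement to the tangent space of the orbit of $f_0$. Hence $(g,u)\mapsto g(f_0+u)$ is injective near $(1,0)$ in $\GL_n(\CC)\times N$.

Take $f\in N$ as in \eqref{eq:f}, with distinct $b_i$, and let $g$ fix $f_0+tf$ for a small $t\ne0$. By properness, $g$ is close to some $\gamma\in\Gamma$. Since $\gamma^{-1}g(f_0+tf)=f_0+t\gamma^{-1}f$, local injectivity gives $g=\gamma$. Then $g$ fixes $f$, and it fixes each monomial of $f$ because the $b_i$ are distinct. Different variables occur in different sets of monomials, so $g$ is diagonal. The stabilizer of $f_0+tf$ is therefore
\[
\{\tau\mid\tau_1^k=\dots=\tau_n^k=1,\ \tau_i\tau^{E_i}=1\text{ for all }i>c\}.
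\]
This group determines the $E_i$. Its coordinate characters are distinct, so a matrix conjugating two such groups is monomial. We conclude as in Proposition~\ref{prop:signs}.
\end{proof}

\section{Conclusion}

Tensors of a fixed order $k\ge3$ have $n^{\Theta(n)}$ symmetry classes in dimension $n$. For large order we have found the leading term of the exponent, and it does not depend on the index symmetries. The same method gives the asymptotically optimal polynomial bound for all representations of compact simple groups of large rank. The absolute constants have not been computed, so these estimates do not replace the exact lists in low dimension.

Two questions remain open.
\begin{itemize}
\item For fixed $k$, does $\log\#\II(\mathbb S^k)/(n\log n)$ converge?
\item Is the limit for elasticity tensors equal to $2$? By Proposition~\ref{prop:primes}, the corresponding value $k-2$ is wrong for all large $k$.
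\end{itemize}

\appendix

\section{Construction of the envelopes}\label{s:app}

We follow the classical reduction of linear groups to primitive ones, as in the study of Jordan's theorem \cite{Col}. Antiunitary maps are allowed, so that the orthogonal and symplectic groups are treated together with the unitary group. The group of unitary scalars on a Hermitian space is written $\UU(1)$.

\subsection{Elementary subgroups}

An irreducible closed subgroup of $\UU(d)$, $d\ge2$, is \emph{elementary} if it is one of the following:
\begin{itemize}
\item a connected group with simple Lie algebra;
\item a finite quasisimple group;
\item a Heisenberg group, that is, a group containing $\UU(1)$ with elementary abelian quotient of order $d^2$.
\end{itemize}
By the finite Stone--von Neumann theorem, $\UU(d)$ has at most one conjugacy class of Heisenberg groups. We need two facts about a nonabelian finite simple group $S$.
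\begin{enumerate}
\item[(S1)] If $S$ has a nontrivial complex projective representation of degree $d$, then either $S\cong\Alt(a)$ with $7\le a\le2d$, or $|\Aut S|\le C^d$.
\item[(S2)] The Schur multiplier of $S$ has order at most $|S|$, and there are at most two simple groups of any given order.
\end{enumerate}
Fact (S1) follows from the known minimal degrees \cite{LS}, \cite[\S5.3]{KL}; for groups of Lie type they even give $\log|\Aut S|\le C\log^2d$. For (S2) see \cite[\S5.1]{KL} and \cite{KLST}.

\begin{lem}\label{lem:elem}
There are at most $d^{Cd}$ conjugacy classes of elementary subgroups of $\UU(d)$.
\end{lem}

\begin{proof}
In the connected case, the rank and the coefficients of the highest weight on the fundamental weights are less than $d$. This leaves at most $Cd^{d+1}$ possibilities. In the quasisimple case, the simple quotient has order at most $d^{Cd}$ by (S1). By (S2) there are at most $d^{Cd}$ such groups $S$, and the universal cover of each has at most $|S|^2$ irreducible representations.
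\end{proof}

\subsection{Primitive groups}

Let $\Gamma\supset\UU(1)$ be a compact group of unitary and antiunitary maps of a Hermitian space $V$. It is \emph{primitive} if it permutes no orthogonal decomposition of $V$ into two or more nonzero complex subspaces.

\begin{lem}\label{lem:prim}
If $\Gamma$ is primitive, there are a factorization $V=U_1\otimes\dots\otimes U_t$, with $t\ge0$, and elementary groups $E_i\subset\UU(U_i)$, such that
\[
Q=\UU(1)\cdot(E_1\otimes\dots\otimes E_t)
\]
is normalized by $\Gamma$ and satisfies $Q^0=\Gamma^0$.
\end{lem}

\begin{proof}
We use induction on $\dim V$. Let $\Gamma_u$ be the group of unitary elements of $\Gamma$. Suppose first that $\Gamma_u=\UU(1)$. Then $\Gamma$ is generated by $\UU(1)$ and at most one antiunitary map $J$, with $J^2=\pm1$. Such a map permutes the lines of a suitable orthonormal basis. So $\dim V=1$, and we take $t=0$.

Now suppose $\Gamma_u\ne\UU(1)$. If $N\subset\Gamma_u$ is closed and normal in $\Gamma$, its isotypic components are permuted by $\Gamma$, so there is only one. In particular, if $N$ is abelian it consists of scalars.

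If $\Gamma^0\ne\UU(1)$, take $N=\Gamma^0$. Otherwise take $N/\UU(1)$ to be a minimal normal subgroup of the finite group $\Gamma/\UU(1)$, contained in $\Gamma_u/\UU(1)$. In both cases the centre of $N$ is abelian and normal in $\Gamma$, so it equals $\UU(1)$. If $N/\UU(1)$ is nonabelian, then $N$ is a central product of $\UU(1)$ with connected simple groups or with finite quasisimple groups. Otherwise $N/\UU(1)$ is elementary abelian, with a nondegenerate commutator pairing.

Write $V=U\otimes U'$, where $N$ acts irreducibly on $U$ and trivially on $U'$. Then $\dim U\ge2$. Irreducible representations of a central product are tensor products. So in every case $N$ acts on $U$ as $\UU(1)$ times a tensor product of elementary groups.

The group $\Gamma$ normalizes the algebra $\operatorname{End}(U)\otimes1$ spanned by $N$. By the Skolem--Noether theorem, each of its elements has the form $g\otimes g'$, with $g,g'$ both unitary or both antiunitary. The maps $g'$ form a group $\Gamma'\supset\UU(1)$, and $\Gamma'/\UU(1)$ is a quotient of the finite group $\Gamma/N$. A decomposition of $U'$ permuted by $\Gamma'$ would give a decomposition of $V$ permuted by $\Gamma$, so $\Gamma'$ is primitive. Induction gives a group $Q'$ on $U'$ with identity component $\UU(1)$. Take $Q=N\otimes Q'$.
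\end{proof}

\subsection{Proof of Theorem~\ref{thm:env}}

Assume first that $G$ is not a spin group. If $G\ne\UU(n)$, then $G$ is the centralizer in $\UU(n)$ of a fixed antiunitary map $\sigma$ with $\sigma^2=\pm1$. Let $H\subset G$ be closed. Put $H^+=H$ if $G=\UU(n)$, and $H^+=\langle H,\sigma\rangle$ otherwise.

\subsubsection*{A group normalized by $H^+$}

Choose an orthogonal decomposition $\CC^n=V_1\oplus\dots\oplus V_m$ into nonzero subspaces permuted by $H^+$, with $m$ maximal. Put $n_j=\dim V_j$. Let $\Gamma_j$ be generated by $\UU(1)$ and the maps induced on $V_j$ by its stabilizer in $H^+$. It is primitive, since otherwise the decomposition could be refined.

Apply Lemma~\ref{lem:prim} to one $V_j$ in each orbit, and transport the result by $H^+$. We obtain groups $Q_j\subset\UU(V_j)$ with $Q_j^0=\Gamma_j^0$, whose product $Q=\prod_jQ_j$ is normalized by $H^+$. The degrees of the elementary factors of $Q_j$ have sum at most $n_j$. There are at most $4^n$ ways to choose the $n_j$ and these degrees. By Lemma~\ref{lem:elem}, $Q$ lies in one of at most $n^{Cn}$ conjugacy classes of subgroups of $\UU(n)$.

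\subsubsection*{The normalizer of $Q$}

Let $T=\UU(1)^m$ act by a scalar on each $V_j$. This torus is both the centre of $Q$ and its centralizer in $\UU(n)$. The group $Q_j/\UU(1)$ is a direct product of centreless simple Lie groups, nonabelian finite simple groups, and an abelian group $B_j$ of order at most $n_j^2$.

Let $\mathcal N$ be the group of all unitary and antiunitary maps normalizing $Q$. It permutes the set consisting of the spaces $V_j$, the nonabelian simple factors of $Q/T$, and the $a$ subgroups of index $a$ in each factor $\Alt(a)$ with $a\ge7$. Such a factor comes from an elementary group of degree at least $a/2$, so the set has at most $4n$ elements. Let $\mathcal K\supset Q^0$ be the kernel of this action. We claim that
\begin{equation}\label{eq:kernel}
|\mathcal K/Q^0|\le C^n .
\end{equation}

It suffices to consider the unitary elements of $\mathcal K$, which have index at most $2$. They act trivially on each factor $\Alt(a)$ with $a\ge7$, since they normalize all its point stabilizers. By (S1), they induce at most $C^n$ automorphisms of the product of the other finite simple factors. They induce at most $6^n$ outer automorphism classes on the product of the Lie factors. On each $B_j$ they induce at most $n_j^{4\log_2n_j}\le C^{n_j}$ automorphisms. Inner automorphisms of the Lie factors are realized by $Q^0$.

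It remains to consider elements $x$ acting trivially on $Q/T$. For these, $y\mapsto xyx^{-1}y^{-1}$ defines a character of each $Q_j/\UU(1)$. There are at most $\prod_jn_j^2\le C^n$ such families of characters, and the family determines $x$ modulo $T$. This proves \eqref{eq:kernel}. Thus $\mathcal N^0=Q^0$, and $\mathcal N$ has property (E1).

\subsubsection*{The identity component}

Since $H^+\subset\mathcal N$, we have $H^0\subset Q^0$. Put $P=H^0T$. As $Q_j^0=\Gamma_j^0$, the connected group $P/T$ projects onto each simple factor of $Q^0/T$. By Goursat's lemma it is a product of diagonal subgroups. Up to conjugacy in $Q^0/T$, it is specified by a partition of the factors and at most six choices for each factor. Hence the pairs $(Q,P)$ fall into at most $n^{Cn}$ classes under $\UU(n)$.

Let $M^+$ be the normalizer of $P$ in $\mathcal N$. It contains $H^+$. A product of diagonals in a product of centreless simple groups is its own normalizer, so $M^+\cap Q^0=P$. Therefore $(M^+)^0=P$, and $M^+/P$ embeds in $\mathcal N/Q^0$. Moreover $P=TL$, where
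\[
L=[P,P]=[H^0,H^0]\subset H .
\]
If $G=\UU(n)$, the group $M=M^+\cap G$ satisfies (E1) and (E2) and envelops $H$. This finishes that case.

\subsubsection*{Orthogonal and symplectic groups}

Here conjugacy must be taken in $G$. Fix $(Q,P)$, and consider the antiunitary elements $\sigma'\in M^+$ which centralize $L$ and have the same square as $\sigma$. They lie in at most $n^{Cn}$ cosets of $P$. Suppose that $\sigma'$ and $\tau\sigma'$ are two of them, with $\tau\in P$. Then $\tau$ is central in $P$, so $\tau\in T$, and equality of the squares reads $\tau\cdot\sigma'\tau\sigma'^{-1}=1$. The $T$-conjugacy classes of such elements in one coset thus correspond to $H^1(\ZZ/2,T)$. By Lemma~\ref{lem:cocycle}(a) there are at most $2^n$ of them.

It follows that the triples $(Q,P,\sigma)$ fall into at most $n^{Cn}$ classes under $\UU(n)$. An element conjugating two of these triples commutes with $\sigma$, and so lies in $G$. Hence the groups $M=M^+\cap G$ fall into at most $n^{Cn}$ classes under $G$.

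We have $M\cap P=T^\sigma L$. An element of $T^\sigma$ acts by $\pm1$ on each $\sigma$-stable space $V_j$, and by scalars $z_j,\bar z_j$ on each pair $V_j\ne\sigma V_j$. So $M^0=(T^\sigma)^0L$, and the kernel of $M/M^0\to M^+/P$ has order at most $2^n$. This gives (E1). For (E2), take an orthonormal basis of one space in each pair, together with its image under $\sigma$, and complete it to a basis adapted to a maximal torus of $G$. Finally $[M^0,M^0]=L\subset H\subset M$.

\subsubsection*{Spin groups}

Start with the family for $\OO(n)$, and add the conjugates of its members by a fixed reflection. Intersect these groups with $\SO(n)$ and take preimages in $\Spin(n)$. Each new component group maps to the old one with kernel of order at most $2$, so (E1) is preserved. The lift of $z\mapsto\psi(z^2)$ gives (E2). A closed subgroup whose image contains $L$ contains the connected subgroup with the same Lie algebra as $L$. So the new family envelops a conjugate of every closed subgroup of $\Spin(n)$. \qed

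\end{document}
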